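\documentclass{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{criterion*}{Criterion}
\newtheorem*{notation*}{Notation}
\newtheorem*{relations*}{Relations}
\newtheorem*{observation*}{Observation}
\newtheorem*{theoremone*}{Theorem \ref{t:series}}
\newtheorem*{theoremtwo*}{Theorem \ref{t:scalars}}
\theoremstyle{remark}
\newtheorem{step}{Claim}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
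\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\tr}{\operatorname{tr}}

\title{Symmetric Powers of Nat SL(2,K) by Counting Fixed Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}
\em Simplex sigillum veri.
\end{flushright}
\bigskip

\begin{quote}
\textbf{Abstract.} We give short proofs of Deloro's two theorems on recognising symmetric powers among abstract $\SL_2$-modules. The first, on $\Q[\SL_2(\Z)]$-modules of nilpotence length at most $5$, follows from a few identities between matrices and one count of fixed vectors; we also show that it fails in length $6$. The second, on extending scalars from the prime field to $\K$, is proved without its original hypothesis on the extraction of roots.
\end{quote}
\bigskip

This note is about recognising the spaces of homogeneous polynomials in two variables among the modules for $\SL_2$, when the group is regarded as an abstract group and no finiteness is assumed of the module. In place of the dimension one bounds the \emph{length}, which measures the nilpotence of the action of a unipotent subgroup.

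The model for such statements is the quadratic theorem of Smith \cite{Smith} and Timmesfeld \cite{Timmesfeld}, which identifies the natural module $\Nat \SL_2(\K)$ among simple modules of length $2$. Deloro \cite{Deloro} reached higher symmetric powers in two stages, working first over the integers and then passing from the prime field to $\K$. His principal result is the following.

\begin{theoremone*}
Let $V$ be a $\Q[\SL_2(\Z)]$-module on which $(u-1)^5 = 0$ for all unipotent $u \in \SL_2(\Z)$. Then there is a finite series of submodules $0 = V_0 \leq \dots \leq V_s = V$ in which each factor is a direct sum of copies of $\Q \otimes_\Z \Sym^k \Nat \SL_2(\Z)$, for some $k \in \{0, \dots, 4\}$.
\end{theoremone*}

The proof in \cite{Deloro}, the only one we have found in the literature, is a long calculation in the group ring. It treats eight cases, according to the length and the sign of the central involution, and builds the series by hand in each. The proof in \S\ref{S:bones} treats all lengths at once:
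\begin{itemize}
\item a rewriting of words shows that $\Q[\SL_2(\Z)]/((u-1)^5)$ has finite dimension;
\item a count of fixed vectors identifies its simple modules;
\item the powers of its Jacobson radical supply the series.
\end{itemize}
The only outside facts needed are that the usual two matrices generate $\SL_2(\Z)$, and that a finite-dimensional algebra has nilpotent radical and semisimple quotient by it. In particular we answer the question, raised in \cite{Deloro}, of whether Theorem \ref{t:series} can be deduced from finite dimensionality. Another question there concerns length $6$, where we show that the theorem is false (\S\ref{s:six}).

Both of the first two steps have antecedents. Finite dimensionality is known: Wolff proved it by moving paths in the Bass--Serre tree \cite[\S1.3]{Deloro}, and it is a consequence of Chavli's theorem on the quintic Hecke algebra of the braid group $B_3$ \cite{Chavli}. For $\PSL_2(\Z)$ it also follows from a spanning theorem of Etingof and Rains \cite[\S2.3]{ER}, which rests on the solution of the word problem in Coxeter groups. Like Wolff and Etingof--Rains we shorten words, but with a length function for which a handful of explicit reductions suffice. The key pattern $(2,3,2)$ is borrowed from the theory of geodesic continued fractions \cite{BHS}.

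As for simple modules, Tuba and Wenzl \cite{TW} classified those of $B_3$ of \emph{dimension} at most $5$, a bound which is not among our hypotheses. We use instead an inequality of Scott \cite{Scott}, whose short proof is included. Applying it to a module of homomorphisms is a standard device in the theory of rigid local systems \cite[\S1.1]{Katz}. What makes it work here is the choice of the test module $\Sym^k \oplus \Sym^{4-k}$.

The second theorem of \cite{Deloro} also has a short proof, given in \S\ref{S:flesh}. The original assumes in addition that $\K$ is $2(n-1)!!$-radically closed.

\begin{theoremtwo*}
Let $n \geq 2$, let $\K$ be a field of characteristic $0$ or $\geq 2n+1$ with prime field $\K_1$, and put $G = \SL_2(\K)$, $G_1 = \SL_2(\K_1)$. Let $V$ be a $G$-module which is a $\K_1$-vector space and, as a $\K_1[G_1]$-module, a direct sum of copies of $\Sym^{n-1} \Nat G_1$. Then the scalars extend to $\K$ in such a way that $V$ becomes a $\K[G]$-module, and a direct sum of copies of $\Sym^{n-1} \Nat G$.
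\end{theoremtwo*}

No result of \cite{Deloro} is used below. Our references to that paper follow the arXiv version of May 2015.

\section{Bare Bones}\label{S:bones}

In \S\ref{s:criterion} we fix notation and prove Scott's inequality. Theorem \ref{t:series} is proved in \S\ref{s:proof}, and \S\ref{s:six} shows that it is sharp.

\subsection{Notation and a Criterion}\label{s:criterion}

\begin{notation*}
Let $G_0 = \SL_2(\Z)$ and
\[
u = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
w = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \qquad
r = wu, \qquad i = w^2.
\]
For $g$ acting on $M$, let $C_M(g)$ be the space of vectors fixed by $g$.
\end{notation*}

Any two of $u, w, r$ generate $G_0$, and $i$ is the central involution.

\begin{relations*}
$r^3 = 1$. Equivalently, $wuw = i\,u^{-1}wu^{-1}$; on taking inverses, $wu^{-1}w = uwu$.
\end{relations*}

\begin{notation*}
Let $S_k = \Q \otimes_\Z \Sym^k \Nat G_0$ be the space of homogeneous polynomials of degree $k$ in $\Q[X,Y]$. A matrix $\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)$ acts by $X \mapsto aX + cY$, $Y \mapsto bX + dY$.
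\end{notation*}

\begin{observation*}
The module $S_k$ is simple, $u$ acts on it as a single unipotent Jordan block, and $i$ acts as $(-1)^k$. The first traces are:
\[
\begin{array}{c|rrrrrr}
 & S_0 & S_1 & S_2 & S_3 & S_4 & S_5 \\ \hline
w^{\pm 1} & 1 & 0 & -1 & 0 & 1 & 0 \\
r^{\pm 1} & 1 & -1 & 0 & 1 & -1 & 0
\end{array}
\]
\end{observation*}
\begin{proof}
The operator $u-1$ lowers the degree in $Y$ by exactly one and has kernel $\Q X^k$. So there is one Jordan block, generated by $Y^k$. A non-zero submodule contains a non-zero $u$-fixed vector, hence $X^k$, hence $Y^k = \pm wX^k$, and is therefore all of $S_k$. A matrix with eigenvalues $\zeta^{\pm 1}$ has trace $\zeta^k + \zeta^{k-2} + \dots + \zeta^{-k}$ on $S_k$, and here $\zeta$ has order $2$ for $i$, order $4$ for $w^{\pm 1}$, and order $3$ for $r^{\pm 1}$.
\end{proof}

\begin{criterion*}[a case of {\cite[Theorem 1]{Scott}}]
Let $M$ be a finite-dimensional $\Q[G_0]$-module such that
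\[\dim C_M(w) + \dim C_M(r) + \dim C_M(u) > \dim M.\]
Then $M$ or its dual contains a non-zero $G_0$-fixed vector.
\end{criterion*}
\begin{proof}
Suppose not. A linear form vanishing on $(w-1)M + (r-1)M$ is $G_0$-fixed, so this sum is $M$. Hence $N = (w-1)M \cap (r-1)M$ has dimension $\dim M - \dim C_M(w) - \dim C_M(r)$. On $C_M(u)$ the maps $w-1$ and $r-1$ agree, so $w-1$ sends $C_M(u)$ into $N$. It does so injectively, since $C_M(u) \cap C_M(w) = 0$. Thus $\dim C_M(u) \leq \dim N$, a contradiction.
\end{proof}

\subsection{The Short Computation}\label{s:proof}

\begin{theorem}\label{t:series}
Let $V$ be a $\Q[G_0]$-module on which $(u-1)^5 = 0$. Then $V$ has a finite series of submodules in which each factor is a direct sum of copies of one of $S_0, \dots, S_4$.
\end{theorem}

\begin{proof}
Let $A$ be the quotient of $\Q[G_0]$ by the two-sided ideal generated by $(u-1)^5$, so that $V$ is an $A$-module.

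\begin{step}\label{st:finite}
$A$ has finite dimension.
\end{step}
\begin{proofclaim}
Let $F_d \leq A$ be spanned by the words in $i, u, u^{-1}, w$ in which $w$ occurs at most $d$ times. Then $A = \bigcup_d F_d$, and $F_c F_d = F_{c+d}$. In $A$ one has
\begin{equation}\label{e:quintic}
u^{-2} = u^3 - 5u^2 + 10u - 10 + 5u^{-1},
\end{equation}
so every power of $u$ is a linear combination of $u^{-2}, \dots, u^2$. Each $F_d$ is therefore finite-dimensional, and it suffices to prove $F_5 = F_4$.

Put
\[[k_1, \dots, k_d] = w u^{k_1} w \cdots w u^{k_d} w \in F_{d+1},\]
and call the sequence $(k_1, \dots, k_d)$ \emph{reducible} if this element lies in $F_d$. A sequence with a reducible block of consecutive terms is itself reducible. We must show that every sequence of four terms in $\{-2, \dots, 2\}$ is reducible.

Let $\varepsilon = \pm 1$, and write $\equiv$ for equality up to a factor $i$. We have $[0] \equiv 1$ and $[\varepsilon] \equiv u^{-\varepsilon} w u^{-\varepsilon}$, so $(0)$ and $(\varepsilon)$ are reducible. Squaring the second relation gives $[2\varepsilon] \equiv u^{-\varepsilon} [-2\varepsilon] u^{-\varepsilon}$, whence
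\begin{align*}
[2\varepsilon, 2\varepsilon] &= [2\varepsilon]\, u^{2\varepsilon} w \equiv u^{-\varepsilon}\, [-2\varepsilon, \varepsilon], \\
[2, 3, 2] &= [2]\, u^3\, [2] \equiv u^{-1}\, [-2, 1, -2]\, u^{-1}.
\end{align*}
Both right-hand sides contain a term $\pm 1$, so $(2,2)$, $(-2,-2)$ and $(2,3,2)$ are reducible. Hence $(2,k,2)$ is reducible for $k = -1, 0, 1, 2, 3$, and by \eqref{e:quintic} so is $(2,-2,2)$.

Finally, a sequence of four terms in $\{-2, \dots, 2\}$ that avoids $(0)$, $(\pm 1)$, $(2,2)$ and $(-2,-2)$ alternates between $2$ and $-2$, and so contains $(2,-2,2)$.
\end{proofclaim}

\begin{step}\label{st:simple}
Every simple $A$-module is isomorphic to one of $S_0, \dots, S_4$.
\end{step}
\begin{proofclaim}
Let $L$ be a simple $A$-module. By Claim \ref{st:finite} it has finite dimension $d$, and by simplicity $i$ acts on it as $\pm 1$. Choose
\[
k = \begin{cases}
0 & \text{if $i = 1$ on $L$ and $\tr_L(w) \geq 0$,} \\
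1 & \text{if $i = -1$ on $L$,} \\
2 & \text{if $i = 1$ on $L$ and $\tr_L(w) < 0$.}
\end{cases}
\]
Let $W = S_k \oplus S_{4-k}$ and $M = \Hom_\Q(W, L)$. Then $M$ has dimension $6d$, the involution $i$ acts trivially on it, and $\tr_M(g) = \tr_W(g^{-1}) \tr_L(g)$ for $g \in G_0$. We count fixed vectors.
\begin{itemize}
\item By the table, $\tr_W(w^{-1})$ is $2, 0, -2$ for $k = 0, 1, 2$ respectively, so $\tr_M(w) \geq 0$. As $w^2 = 1$ on $M$, this gives $\dim C_M(w) \geq 3d$.
\item By the table again, $\tr_W(r^{\pm 1}) = 0$. So the projector $\frac13(1 + r + r^{-1})$ has trace $2d$ on $M$, and $\dim C_M(r) = 2d$.
\item The space $C_M(u)$ consists of the maps $W \to L$ commuting with $u$. Since $u$ has two Jordan blocks on $W$, of sizes $k+1$ and $5-k$,
\[\dim C_M(u) = \dim \ker_L (u-1)^{k+1} + \dim \ker_L (u-1)^{5-k}.\]
A Jordan block of $u$ on $L$ has some size $b \leq 5$, and contributes $\min(b, k+1) + \min(b, 5-k)$ to this sum. That number exceeds $b$: either one of the minima is $b$ and the other is positive, or they add up to $6$. Hence $\dim C_M(u) > d$.
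\end{itemize}
The total exceeds $6d$. By the Criterion there is a non-zero $G_0$-fixed vector in $M$ or in its dual $\Hom_\Q(L, W)$, that is, a non-zero $G_0$-morphism $W \to L$ or $L \to W$. As $L$, $S_k$ and $S_{4-k}$ are simple, $L$ is isomorphic to $S_k$ or $S_{4-k}$.
\end{proofclaim}

Let $J$ be the Jacobson radical of $A$. By Claim \ref{st:finite}, $J$ is nilpotent and $A/J$ is semisimple. So the series $V \geq JV \geq J^2V \geq \cdots$ reaches $0$, and each of its factors is a direct sum of simple $A$-modules. By Claim \ref{st:simple} each factor has at most five isotypic components, of types $S_0, \dots, S_4$. Refining the series along these components proves the theorem.
\end{proof}

\begin{remark*}
The proof of Claim \ref{st:finite} involves no division. It therefore also recovers the integral statement \cite[Proposition 1]{Deloro}: the additive group of $\Z[G_0]/((u-1)^5)$ is finitely generated.
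\end{remark*}

\subsection{One Step Too Far}\label{s:six}

The count in Claim \ref{st:simple} comes down to the inequality $\frac12 + \frac13 + \frac15 > 1$, which is lost when $5$ is replaced by $6$. The theorem is lost with it, as a standard dimension count shows (compare \cite[\S2.11]{TW}). Nothing else in this note depends on the following.

\begin{proposition}
There is a non-zero $\Q[G_0]$-module on which $(g-1)^6 = 0$ for every unipotent $g \in G_0$, and which has no submodule isomorphic to any $S_k$. Moreover, $\Q[G_0]/((u-1)^6)$ has infinite dimension.
\end{proposition}
\begin{proof}
The modules $\Qbar \otimes S_k$ are simple over $\Qbar$, by the argument given for $S_k$. On $S = \Qbar \otimes S_5$ we have $w^2 = -1$ and $r^3 = 1$, and by the table the eigenvalues of $w$ and $r$ have multiplicities $(3,3)$ and $(2,2,2)$. Their conjugacy classes in $\GL_6(\Qbar)$ thus have dimensions $18$ and $24$. Let $P$ be the product of these two classes, an irreducible variety of dimension $42$.

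Since $G_0 = \langle w, r \mid w^4 = r^3 = [w^2, r] = 1 \rangle$, every point of $P$ defines a representation of $G_0$. In it $u = w^{-1}r$ has determinant $1$, as it does on $S$. Unipotence of $u$ is therefore expressed by five equations on its characteristic polynomial, and a component through $S$ of the locus they define has dimension at least $37$. The simple representations form a non-empty open subset of this component, while each of their isomorphism classes has dimension $35$. So there are infinitely many simple $6$-dimensional $\Qbar[G_0]$-modules on which $u$ is unipotent. This proves the second assertion.

Let $V$ be one of them, not isomorphic to $S$, and regard it as a $\Q[G_0]$-module. Every unipotent $g \in G_0$ is conjugate to a power of $u$, so $(g-1)^6 = 0$ on $V$. An embedding $S_k \to V$ would extend to an isomorphism $\Qbar \otimes S_k \to V$, forcing $k = 5$ and $V \simeq S$.
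\end{proof}

\section{Flesh on the Bones}\label{S:flesh}

We now pass from the prime field to $\K$. Two ideas are kept from \cite[\S2.3]{Deloro}: the torus preserves the weight spaces defined over $\K_1$, and the scalars should come from the logarithms of unipotent elements. The inductive computation with roots is replaced by a comparison of two coefficients in a polynomial identity.

\subsection{Notation and Relations}

\begin{notation*}
Let $\K$ be a field with prime field $\K_1$, and let $G = \SL_2(\K)$, $G_1 = \SL_2(\K_1)$. Put
\[
u_\lambda = \begin{pmatrix} 1 & \lambda \\ 0 & 1 \end{pmatrix} \quad (\lambda \in \K), \qquad
t_\lambda = \begin{pmatrix} \lambda & 0 \\ 0 & \lambda^{-1} \end{pmatrix} \quad (\lambda \in \K^\times).
\]
\end{notation*}

The group $G$ is generated by $w$ and the $u_\lambda$.

\begin{relations*}
$t_\lambda u t_\lambda^{-1} = u_{\lambda^2}$, and the Steinberg relation
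\begin{equation}\label{e:steinberg}
w\, u_{\lambda^{-1}}\, w\, u_\lambda\, w = u_{-\lambda}\, t_\lambda.
\end{equation}
\end{relations*}

These matrix identities hold for any unit $\lambda$ of any commutative ring.

\subsection{Recovering the Scalars}

\begin{theorem}\label{t:scalars}
Let $n \geq 2$ and suppose that $\K$ has characteristic $0$ or $\geq 2n+1$. Let $V$ be a $G$-module which is a $\K_1$-vector space, with $V \simeq \bigoplus_I \Sym^{n-1} \Nat G_1$ as $\K_1[G_1]$-modules. Then the scalars extend to $\K$ in such a way that $V \simeq \bigoplus_J \Sym^{n-1} \Nat G$ as $\K[G]$-modules, for some set $J$.
\end{theorem}

\setcounter{step}{0}
\begin{proof}
Put $m = n-1$. By hypothesis we may identify $V$ with the space of homogeneous polynomials of degree $m$ in $X, Y$ with coefficients in some $\K_1$-vector space $E$, on which $G_1$ acts by substitution. The ring $R = \End E$ acts on the coefficients. Let $V_j = E\, X^{m-j} Y^j$ for $0 \leq j \leq m$, and $V_{-1} = 0$.

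For $\mu \in \K_1^\times$, the element $t_\mu$ acts on $V_j$ as $\mu^{m-2j}$. These $m+1$ characters of $\K_1^\times$ are distinct, because $2m < p-1$ if the characteristic is $p > 0$. For $\lambda \in \K^\times$, the operator $t_\lambda$ is additive, hence $\K_1$-linear, and commutes with every $t_\mu$. So \emph{each $t_\lambda$ preserves each $V_j$}.

\begin{step}\label{st:unipotent}
There is an additive map $\varphi \colon \K \to R$ with $\varphi(1) = 1$ such that $u_\lambda$ acts by the substitution $X \mapsto X$, $Y \mapsto \varphi(\lambda) X + Y$.
\end{step}
\begin{proofclaim}
We truncate $\exp$ and $\log$ after degree $m$, which makes sense as $m!$ is invertible. The operator $x = X\, \partial/\partial Y$ maps each $V_j$ onto $V_{j-1}$, and by Taylor's formula $u = \exp x$.

Let $\fu \leq \End V$ be the additive group generated by the operators $t_\mu x t_\mu^{-1} = \log u_{\mu^2}$, for $\mu \in \K^\times$. These commute with each other, since the $u_{\mu^2}$ do, and they map each $V_j$ into $V_{j-1}$. So any product of $m+1$ elements of $\fu$ vanishes, and $\exp$ is an isomorphism from $\fu$ onto the group of operators generated by the $u_{\mu^2}$. That group contains every $u_\lambda$, because $\lambda = (\frac{\lambda+1}{2})^2 - (\frac{\lambda-1}{2})^2$. Hence $x_\lambda = \log u_\lambda$ lies in $\fu$ and is additive in $\lambda$.

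Since $x \colon V_m \to V_{m-1}$ is bijective, there is a unique $\varphi(\lambda) \in R$ with $x_\lambda = \varphi(\lambda) x$ on $V_m$. The map $\varphi$ is additive and $\varphi(1) = 1$. Both $x_\lambda$ and $\varphi(\lambda) x$ commute with $x$, and $V_j = x^{m-j} V_m$, so they agree on all of $V$. Thus $u_\lambda = \exp(\varphi(\lambda) x)$, which is the stated substitution.
\end{proofclaim}

\begin{step}\label{st:torus}
For $\lambda \in \K^\times$, the element $\varphi(\lambda)$ is invertible and $t_\lambda$ acts on $V_j$ as $\varphi(\lambda)^{m-2j}$.
\end{step}
\begin{proofclaim}
Let $\alpha = \varphi(\lambda)$ and $\beta = \varphi(\lambda^{-1})$, and let $\tau$ be the unit of $R$ by which $t_\lambda$ acts on $V_m = E\, Y^m$. Recall that $w$ substitutes $X \mapsto -Y$, $Y \mapsto X$. Applying both sides of \eqref{e:steinberg} to $e\, Y^m$, for arbitrary $e \in E$, we obtain
\[(\beta Y - X)^m = (Y - \alpha X)^m\, \tau \qquad \text{in } R[X,Y].\]
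The coefficients of $Y^m$ and $XY^{m-1}$ give $\beta^m = \tau$ and $\beta^{m-1} = \alpha \tau$. So $\beta$ is invertible and $\alpha = \beta^{-1}$.

The subring $C = \K_1[\alpha, \alpha^{-1}]$ of $R$ is commutative, and $\SL_2(C)$ acts on $V$ by substitution. By Claim \ref{st:unipotent}, the elements $u_{\pm\lambda}, u_{\lambda^{-1}}, w$ of $G$ act as the elements $u_{\pm\alpha}, u_{\alpha^{-1}}, w$ of $\SL_2(C)$. By \eqref{e:steinberg} in both groups, $t_\lambda$ acts as $t_\alpha$.
\end{proofclaim}

\begin{step}
$\varphi$ is a ring homomorphism.
\end{step}
\begin{proofclaim}
If $m$ is odd, $t_\lambda$ acts on $V_{(m-1)/2}$ as $\varphi(\lambda)$, and multiplicativity follows from $t_{\lambda\mu} = t_\lambda t_\mu$.

If $m = 2h$, then $t_\lambda$ acts trivially on $V_h$ and as $\varphi(\lambda)^2$ on $V_{h-1}$. Restricting $t_\lambda x t_\lambda^{-1} = \varphi(\lambda^2) x$ to $V_h$ shows that $\varphi(\lambda)^2 = \varphi(\lambda^2)$. Now $t_{\lambda\mu} = t_\lambda t_\mu$, read on $V_{h-1}$, gives $\varphi(\lambda^2 \mu^2) = \varphi(\lambda^2) \varphi(\mu^2)$. Since $\varphi$ is additive and squares generate $\K$ additively, $\varphi$ is multiplicative.
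\end{proofclaim}

So $\varphi$ makes $E$ a $\K$-vector space, and $V = E \otimes_\K \Sym^m \K^2$. By Claim \ref{st:unipotent} the generators $w$ and $u_\lambda$ of $G$ act through the second factor in the standard way. A $\K$-basis of $E$ gives the required decomposition.
\end{proof}

\medskip
\hrule
\medskip

\end{document}
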